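\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sym}{\mathsf{S}}
\newcommand{\mz}{\mathsf{Z}}
\newcommand{\DG}{\operatorname{Diag}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Generalized Spectral Factorization with Symmetry]
{A Short Proof of Generalized Matrix Spectral Factorization with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric quasi-tight framelets with two generators are obtained by writing a $2\times2$ Hermitian matrix $A$ of Laurent polynomials as $U\DG(1,-1)U^\star$, where the entries of $U$ have symmetry. Diao, Han and Lu determined exactly when this can be done. We give a short, self-contained and constructive proof of their theorem. The condition on $\det A$ is read as a norm equation in a ring of quaternions. Once common factors have been removed, the first row of $U$ is a greatest common left divisor of two elements of this ring, and the second row is read off from a quotient.
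\end{abstract}

\maketitle

\section{Introduction and Main Results}

The high-pass filters of a framelet with two generators come from factorizing a $2\times2$ Hermitian matrix of Laurent polynomials. Tight framelets lead to $A=UU^\star$, and the existence of a factor $U$ with symmetry was characterized by Han and Mo \cite{hm04} and Han \cite{han13}. Quasi-tight framelets lead to the indefinite problem $A=U\DG(1,-1)U^\star$. It was studied without symmetry by Diao and Han \cite{dh20} (see also the thesis \cite{diao}), and solved with symmetry by Diao, Han and Lu \cite{dhl}. Our purpose is to give a simpler proof of the main theorem of \cite{dhl}.

\subsection{The theorem on generalized matrix spectral factorization}

Laurent polynomials have complex coefficients throughout, and we put
\[
x:=z+z^{-1}.
\]
A \emph{type} is a monomial $\sigma=\pm z^k$ with $k\in\Z$. A Laurent polynomial $u$ has \emph{symmetry of type} $\sigma$, written $\sym u=\sigma$, if $u(z)=\sigma(z)u(z^{-1})$. The zero polynomial has every type, and a condition involving its type is understood to hold for some choice of that type. We write $\mz(u,t)$ for the order of vanishing of $u$ at $t\ne0$, with $\mz(0,t)=\infty$. For a matrix $P(z)=\sum_kP_kz^k$, let $P^\star(z):=\sum_k\overline{P_k}^{\mathsf T}z^{-k}$, and call $P$ \emph{Hermitian} if $P^\star=P$. A Laurent polynomial $f$ has the \emph{difference of squares (DOS) property with respect to a type} $\tau$ if
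\begin{equation}\label{dos}
f=uu^\star-vv^\star\quad\text{for some $u,v$ with symmetry and}\quad \sym u/\sym v=\tau .
\end{equation}
Replacing $u$ by $z^ku$ shows that $\tau$ matters only up to an even power of $z$.

The following is \cite[Theorem~1.1]{dhl}, with the trivial case $A=0$ left aside.

\begin{theorem}\label{thm:main}
Let $A\neq0$ be a $2\times2$ Hermitian matrix of Laurent polynomials with symmetry, and let $\alpha$ be a type of $A_{1,2}$. Let $p$ be the greatest common divisor of the four entries of $A$, with all factors $z-1$ and $z+1$ removed. There is a $2\times2$ matrix $U$ of Laurent polynomials with symmetry such that
\begin{equation}\label{fact}
A=U\DG(1,-1)U^\star\qquad\text{and}\qquad
\frac{\sym U_{1,1}}{\sym U_{2,1}}=\frac{\sym U_{1,2}}{\sym U_{2,2}}=\alpha
\end{equation}
if and only if
\begin{enumerate}
\item[(0)] $A_{1,1}$ and $A_{2,2}$ have type $1$;
\item[(1)] $\det A=-dd^\star$ for a Laurent polynomial $d$ with symmetry;
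\item[(2)] $p$ has the DOS property with respect to $\alpha\,\sym d$.
\end{enumerate}
\end{theorem}

Two points are implicit in \cite{dhl}. First, item (0) is treated there as a consequence of $A=A^\star$. This is correct for real coefficients, but in general the item has to be stated: the Hermitian matrix with $A_{1,1}=i(z-z^{-1})$, $A_{1,2}=1$ and $A_{2,2}=0$ satisfies (1) and (2), but not (0). Second, $p$ is defined only up to a nonzero monomial. Its zeros avoid $\pm1$ and are invariant, with multiplicities, under $z\mapsto1/z$ and $z\mapsto1/\bar z$. Hence we can, and always do, take $p\in\R[x]$.

Item (2) can be tested by the next result, which is \cite[Theorem~1.2]{dhl}. We prove it in Subsection~\ref{sub:dos}.

\begin{theorem}\label{thm:dos}
A Laurent polynomial $f\ne0$ has the DOS property with respect to $\tau$ if and only if $f\in\R[x]$ and $\mz(f,t)$ is even for every $t\in(-1,0)\cup(0,1)$ with $\tau(t)<0$.
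\end{theorem}

The characterization of symmetric quasi-tight framelets with two generators is deduced in \cite[Section~4]{dhl} from the statement of Theorem~\ref{thm:main}. We do not repeat that application.

\subsection{Related work and the method of proof}

The proof in \cite[Section~3]{dhl} is the only one known to us. It first handles constant determinants. Long division with symmetry may fail to shorten a polynomial, so this takes two algorithms, one based on division and one on a linear system. It then develops a Euclidean algorithm and a diagonal normal form that preserve symmetry, and uses them to remove the zeros of $\det A$, with three cases according to their location.

We replace all of this by one greatest common divisor in a ring of quaternions (Theorem~\ref{thm:split}). The divisions that compute it need not preserve symmetry. The ideal that it generates is invariant under $z\mapsto z^{-1}$, and this lets us restore symmetry at the end. We use no result of \cite{dhl} and no matrix factorization theorem.

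Splitting a quaternion along a factorization of its norm by means of a one-sided ideal is a classical idea of Hurwitz \cite{hur}, and division of skew polynomials goes back to Ore \cite{ore}. The closest statement to Theorem~\ref{thm:split} that we know is a lemma of Skopenkov and Krasauskas \cite[Lemma~2.2]{sk}, which solves $Q\overline Q=PR$ for polynomials over Hamilton's quaternions, with no symmetry constraint. For split quaternion polynomials, see \cite{ss}. What is added here is the translation of \eqref{fact} into such an equation and the construction of a divisor with symmetry.

The outer steps follow \cite{dhl}: removing $p$ and the zeros at $\pm1$ and putting them back, the explicit factor when a diagonal entry vanishes, and the proof of Theorem~\ref{thm:dos} one factor at a time. Averaging a Laurent polynomial with its reflection is also used there.

\subsection{Paper structure}

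Section~\ref{sec:quat} introduces the ring of quaternions and illustrates the method by an example. Section~\ref{sec:proof} treats the coprime case, then the DOS property, and finally Theorem~\ref{thm:main}.

\section{Quaternions with Symmetry and a Motivating Example}\label{sec:quat}

In this section we fix notation and explain why quaternions enter the problem.

\subsection{Basic facts on symmetry}

Let $\bar u$ denote the Laurent polynomial obtained by conjugating the coefficients of $u$. Types multiply under products and divide under exact quotients. If $u$ has type $\sigma$, then $\bar u$ has type $\sigma$, $u^\star$ has type $\sigma^{-1}$, and
\begin{equation}\label{bar}
\bar u=\sigma u^\star .
\end{equation}
The Laurent polynomials of type $1$ form the ring $\C[x]$, and the Hermitian ones among them form $\R[x]$.

Let $u\ne0$ have type $\sigma$. Letting $z\to\pm1$ in $\sigma(z)=u(z)/u(z^{-1})$ gives
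\begin{equation}\label{pm}
\sigma(\pm1)=(-1)^{\mz(u,\pm1)} .
\end{equation}
A type with $\sigma(1)=\sigma(-1)=1$ equals $z^{2k}=\sym(z^k)$ for some $k$. Since $1\pm z$ has type $\pm z$, dividing out the zeros at $\pm1$ yields
\begin{equation}\label{wdelta}
u=w\delta,\qquad w=z^k(1-z)^m(1+z)^n,\qquad \delta\in\C[x].
\end{equation}

\subsection{A ring of quaternions}

Fix $\tau\in\{1,-1,z,-z\}$. Let $\cH$ be the set of matrices
\[
u+vj:=\begin{bmatrix}u&v\\ \tau\bar v&\bar u\end{bmatrix},
\qquad u,v\in\C[z,z^{-1}].
\]
It is a ring, with multiplication determined by $ju=\bar uj$ and $j^2=\tau$. Laurent polynomials with real coefficients are scalar matrices, hence central. The adjugate and determinant are
\[
\adj(u+vj)=\bar u-vj,\qquad \det(u+vj)=u\bar u-\tau v\bar v .
\]
The element $j^{-1}=\tau^{-1}j$ satisfies $j^{-1}u=\bar uj^{-1}$ and $j^{-2}=\tau(z^{-1})$. Therefore the reflection
\[
(u+vj)^\flat:=u(z^{-1})+v(z^{-1})j^{-1}
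\]
is a ring automorphism of $\cH$ of order two.

We say that $q\in\cH$ has \emph{symmetry of type} $\sigma$ if $q=\sigma q^\flat$. For $q=u+vj$, this means that $u$ has type $\sigma$ and $v$ has type $\sigma/\tau$. By \eqref{bar}, the \emph{norm} of such an element satisfies
\begin{equation}\label{norm}
N(q):=uu^\star-vv^\star=\sigma^{-1}\det q\in\R[x].
\end{equation}
So a product of elements with symmetry has symmetry, and both types and norms multiply. The element $j$ is invertible and has type $\tau$ and norm $-1$. By \eqref{dos}, the norms of elements with symmetry are exactly the Laurent polynomials having the DOS property with respect to $\tau$.

Now write
\begin{equation}\label{abc}
A=\begin{bmatrix}a&b\\ b^\star&c\end{bmatrix}.
\end{equation}
For $\tau=\sym b/\sym d$, the equation $\det A=-dd^\star$ says that $N(b+dj)=ac$. We shall obtain $U$ from a factorization $b+dj=gh$ with $N(g)=a$ and $N(h)=c$.

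\subsection{An illustrative example}

The following matrix belongs to the case that requires the second algorithm of \cite{dhl}.

\begin{exmp}
Take $a=x$, $b=z-z^{-1}$ and $c=-x$ in \eqref{abc}. Then $\det A=-4$, so we use $d=2$, $\tau=-1$ and $q=b+2j$. With $g_0:=1-zj$ we have
\[
a-q=2z^{-1}g_0,\qquad a=z^{-1}g_0(1+zj).
\]
Hence $a\cH+q\cH=g_0\cH$. The generator $g_0$ has no symmetry, but $g_0+zg_0^\flat=g_0(1+j)$ is another generator, and it has type $z$ and norm $2a$. Rescaling gives $q=gh$ with
\[
g=\frac{(1+z)+(1-z)j}{\sqrt2},\qquad h=\frac{(1-z^{-1})+(1+z^{-1})j}{\sqrt2}.
\]
Formula \eqref{U} below turns this into
\[
A=U\DG(1,-1)U^\star,\qquad U=\frac1{\sqrt2}\begin{bmatrix}1+z&1-z\\1-z&1+z\end{bmatrix}.
\]
\end{exmp}

\section{Factorization of Quaternions and Matrices with Symmetry}\label{sec:proof}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:dos}. The main step comes first.

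\subsection{Factorization in the coprime case}

\begin{theorem}\label{thm:split}
Let $q=b+dj\in\cH$ have type $\alpha$, and let $N(q)=ac$ with $a,c\in\R[x]\setminus\{0\}$. Suppose that $a,b,\bar b,c$ have no common zero in $\C\setminus\{0,1,-1\}$. Then $q=gh$ for some $g,h\in\cH$ with symmetry such that $N(g)=a$ and $N(h)=c$.
\end{theorem}

\begin{proof}
\emph{Step 1: the points $\pm1$.}
Suppose that $w=1\pm z$ divides both $b$ and $d$. Then $q/w$ has symmetry, and $N(w)=2\pm x$ divides $ac$ in $\R[x]$. Being linear in $x$, it divides $a$ or $c$. Divide that polynomial by $N(w)$, factorize $q/w$ by induction on $\deg_x(ac)$, and multiply the corresponding factor by the central element $w$.

We may therefore assume that $b$ and $d$ have no common zero at $1$ or $-1$. At these two points $ac=|b|^2-|d|^2$, so $a$ and $b$ do not both vanish there. Thus $a,b,\bar b,c$ have no common zero in $\C\setminus\{0\}$. Consider the right ideal
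\[
\cI:=a\cH+q\cH .
\]
Since $a^\flat=a$ and $q^\flat=\alpha^{-1}q$, we have $\cI^\flat=\cI$.

\medskip
\emph{Step 2: if $\cI=g\cH$, then}
\begin{equation}\label{detg}
\det g=\lambda z^ka\qquad\text{for some }\lambda\in\R\setminus\{0\},\ k\in\Z .
\end{equation}
Write $g=ar+qs$ with $r,s\in\cH$. Modulo $a$ we have $\det g\equiv\det(qs)=\alpha ac\det s\equiv0$, so $a$ divides $\det g$. On the other hand, $a,q\in g\cH$, so $g$ is a left factor of the $2\times4$ matrix
\[
\begin{bmatrix}a&0&b&d\\0&a&\tau\bar d&\bar b\end{bmatrix}.
\]
Hence $\det g$ divides its $2\times2$ minors, among which are $a^2$, $-ab$, $a\bar b$ and $\alpha ac$. The real Laurent polynomial $(\det g)/a$ thus divides $a,b,\bar b,c$, and so it is a nonzero monomial.

\medskip
\emph{Step 3: $\cI$ has a generator with symmetry.}

\emph{Case $\tau\ne1$.} Give $z$ degree $1$, and give $j$ degree $0$ if $\tau=-1$ and degree $\frac12$ if $\tau=\pm z$. This makes $\cH$ a graded ring, in which $\adj$ preserves degrees and $\flat$ changes their signs. The homogeneous elements are $(\mu+\nu j)z^l$ if $\tau=-1$, and $\mu j^l$ if $\tau=\pm z$, where $\mu,\nu\in\C$ and $l\in\Z$. Their determinants are $(|\mu|^2+|\nu|^2)z^{2l}$ and $|\mu|^2(-\tau)^l$, respectively. So every nonzero homogeneous element is invertible in $\cH$.

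For $f\ne0$ in $\cH$, let $f_+$ be its homogeneous part of highest degree, and let its \emph{length} be its highest degree minus its lowest degree. Every nonzero $g\in\cI$ of least length generates $\cI$. Indeed, for $0\ne f\in\cI$, the element $f-gg_+^{-1}f_+\in\cI$ is zero or shorter than $f$, so $f\in g\cH$ by induction on the length.

Take such a $g$, with lowest degree $m$ and highest degree $n$. Then $\det g=g\adj(g)$ has lowest degree $2m$ and highest degree $2n$. The lowest and highest degrees of $a\in\R[x]$ add up to $0$, so \eqref{detg} gives $k=m+n$. Consequently $z^kg^\flat\in\cI$ also has all its degrees in $[m,n]$. At least one of the two elements
\[
g\pm z^kg^\flat\in\cI
\]
is nonzero. It is no longer than $g$, so it generates $\cI$, and it has type $\pm z^k$.

\emph{Case $\tau=1$.} Here $b$ and $d$ both have type $\alpha$. By Step 1 and \eqref{pm}, $\alpha(1)=\alpha(-1)=1$, so $\alpha=z^{2l}$. Thus $a$ and $z^{-l}q$ lie in the subring $\cH_0=\C[x]+\C[x]j$ of elements of type $1$. The assignment
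\[
i\mapsto\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
j\mapsto\begin{bmatrix}1&0\\0&-1\end{bmatrix}
\]
identifies $\cH_0$ with the ring of all $2\times2$ matrices over $\R[x]$. For two such matrices $X,Y$, the Euclidean algorithm in $\R[x]$ reduces $[X,Y]$ to the form $[G,0]$ by invertible column operations, and then $G$ generates the same right ideal as $X$ and $Y$. Hence $a\cH_0+z^{-l}q\cH_0=g\cH_0$ for some $g\in\cH_0$. This $g$ has type $1$ and generates $\cI$.

\medskip
\emph{Step 4: conclusion.}
Let $g$ be a generator of $\cI$ of type $\sigma$. By \eqref{norm} and \eqref{detg}, $N(g)$ is a nonzero monomial times $a$. Both lie in $\R[x]$, so the monomial is a real constant. After multiplying $g$ by a positive number, and on the right by $j$ if that constant is negative, we have $N(g)=a$; we again call its type $\sigma$. Write $q=gh$ with $h\in\cH$. Then
\[
gh=\alpha g^\flat h^\flat=(\alpha/\sigma)\,gh^\flat .
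\]
Since $\det g\ne0$, we may cancel $g$. So $h$ has type $\alpha/\sigma$, and $N(h)=N(q)/N(g)=c$.
\end{proof}

\subsection{The difference of squares property}\label{sub:dos}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dos}}]
\emph{Necessity.} Suppose that \eqref{dos} holds. Then $f$ is Hermitian of type $1$, so $f\in\R[x]$. By \eqref{bar}, $(\sym u)f=|u|^2-\tau|v|^2$ on $\R\setminus\{0\}$. Where $\tau<0$ the two terms cannot cancel, so
\begin{equation}\label{order}
\mz(uu^\star-vv^\star,t)=2\min\{\mz(u,t),\mz(v,t)\}
\qquad\text{if } t\in\R\setminus\{0\},\ \tau(t)<0 .
\end{equation}

\emph{Sufficiency.} We may assume that $\tau\in\{1,-1,z,-z\}$. Since norms multiply, it is enough to write $f$ as a product of norms of elements of $\cH$ with symmetry. Every real constant is such a norm, and so is $(x-\xi)(x-\bar\xi)=N(x-\xi)$ for every $\xi\in\C$. There remain the factors $x-\xi$, where $\xi$ is a real root of odd multiplicity of $f\in\R[x]$. If $|\xi|>2$, then $\xi=t+t^{-1}$ with $t$ real, $0<|t|<1$ and $\mz(f,t)$ odd, so $\tau(t)>0$. Hence $\xi\ge-2$ if $\tau\in\{z,-1\}$, and $\xi\le2$ if $\tau\in\{-z,-1\}$. The identities
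\begin{align*}
N\big((x-\xi+1)+(x-\xi-1)j\big)&=4(x-\xi) &&(\tau=1),\\
N\big((1\pm z)+\sqrt{2\pm\xi}\,j\big)&=\pm(x-\xi) &&(\tau=\pm z),\\
N\big(\sqrt{2-\xi}\,(1+z)+\sqrt{2+\xi}\,(1-z)j\big)&=4(x-\xi) &&(\tau=-1)
\end{align*}
finish the proof, since each argument of $N$ has symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the notation \eqref{abc}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Sufficiency.} By item (0), $a,c\in\R[x]$. If $a=0$ or $c=0$, then \eqref{fact} holds with
\[
U=\frac12\begin{bmatrix}2b&2b\\c+1&c-1\end{bmatrix}
\qquad\text{or}\qquad
U=\frac12\begin{bmatrix}a+1&a-1\\2b^\star&2b^\star\end{bmatrix},
\]
respectively. Assume now that $ac\ne0$. Multiplying $d$ by $z^k$ multiplies its type by $z^{2k}$ and preserves items (1) and (2). So we may assume that $\tau:=\alpha/\sym d$ lies in $\{1,-1,z,-z\}$, and we work in the corresponding ring $\cH$. As $\tau$ and $\alpha\,\sym d$ differ by an even power of $z$, item (2) gives $p=N(r)$ for an element $r\in\cH$ of some type $\rho$.

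We first find $d_0$ of type $\sym d$ with $d_0d_0^\star=dd^\star/p^2$. If $d=0$, take $d_0=0$. Otherwise write $d=w\delta$ as in \eqref{wdelta}. Since $p^2$ divides $-\det A=ww^\star\delta\bar\delta$ and has no zero at $z=\pm1$, the quotient $\delta\bar\delta/p^2$ lies in $\R[x]$. It is nonnegative for all real $x$, so it equals $\delta_0\bar\delta_0$ for some $\delta_0\in\C[x]$. Take $d_0:=w\delta_0$.

The element $q:=b/p+d_0j$ has type $\alpha$ and norm $(a/p)(c/p)$. By the definition of $p$ and \eqref{bar}, the polynomials $a/p$, $b/p$, $\bar b/p$, $c/p$ have no common zero in $\C\setminus\{0,1,-1\}$. Theorem~\ref{thm:split} gives $q=g_0h_0$, where $g_0,h_0$ have symmetry and norms $a/p$ and $c/p$. Put
\[
g=g_1+g_2j:=g_0r,\qquad h=h_1+h_2j:=\rho^{-1}\adj(r)h_0 .
\]
Since $\rho^{-1}\adj(r)$ has symmetry and norm $p$, and $\rho^{-1}r\adj(r)=p$, the elements $g,h$ have symmetry and
\[
N(g)=a,\qquad N(h)=c,\qquad gh=pq=b+pd_0j .
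\]
In particular, $b=g_1h_1+\tau g_2\bar h_2$. If $\sigma$ is the type of $g$, then $h$ has type $\alpha/\sigma$. Define
\begin{equation}\label{U}
U:=\begin{bmatrix}g_1&g_2\\ h_1^\star&-\sigma\alpha^{-1}h_2\end{bmatrix},
\qquad\text{whose entries have types}\qquad
\begin{bmatrix}\sigma&\sigma/\tau\\ \sigma/\alpha&\sigma/(\alpha\tau)\end{bmatrix}.
\end{equation}
The diagonal entries of the Hermitian matrix $U\DG(1,-1)U^\star$ are $N(g)=a$ and $N(h)=c$. As $h_2$ has type $\alpha/(\sigma\tau)$, \eqref{bar} gives $(\sigma\alpha^{-1}h_2)^\star=\tau\bar h_2$. So its $(1,2)$-entry is $g_1h_1+\tau g_2\bar h_2=b$, and \eqref{fact} holds.

\medskip
\emph{Necessity.} Suppose that \eqref{fact} holds, and write $\sigma_{k,l}:=\sym U_{k,l}$. Each $U_{k,l}U_{k,l}^\star$ has type $1$, which gives item (0). The Laurent polynomial $d:=\det U$ has type $\sigma_{1,1}\sigma_{2,2}=\sigma_{1,2}\sigma_{2,1}$ and satisfies item (1).

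Let $t\in(-1,0)\cup(0,1)$ be a point where $\alpha\,\sym d=\sigma_{1,1}\sigma_{1,2}$ is negative. Then $\sigma_{1,1}/\sigma_{1,2}=\sigma_{2,1}/\sigma_{2,2}$ is negative at $t$ as well. Put $m_k:=\min\{\mz(U_{k,1},t),\mz(U_{k,2},t)\}$. Applying \eqref{order} to the two rows of $U$ gives
\[
\mz(a,t)=2m_1,\qquad \mz(c,t)=2m_2 .
\]
By \eqref{bar}, $U_{k,l}^\star$ and $U_{k,l}$ vanish to the same order at the real point $t$, so $b$ and $b^\star$ vanish there to order at least $m_1+m_2$. Hence $\mz(p,t)=2\min\{m_1,m_2\}$ is even, and item (2) follows from Theorem~\ref{thm:dos}.
\end{proof}

\begin{rem}
If $\det A\ne0$, then \eqref{pm} shows that item (1) determines $\sym d$ up to an even power of $z$, so item (2) does not depend on the choice of $d$. If $\det A=0$, we may give $d=0$ the type $\alpha^{-1}$. Item (2) then holds by Theorem~\ref{thm:dos}, so every singular $A$ satisfying item (0) admits the factorization \eqref{fact}.
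\end{rem}

\end{document}
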